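\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\xra}[1]{\xrightarrow{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra over a field $k$, with radical $J$. Han's conjecture predicts that the Hochschild homology of $A$ is unbounded if $A$ has infinite global dimension. We prove this when $J\smallsetminus J^2$ contains a central element, provided that $k$ has characteristic zero or that $A/J=k$. No grading is assumed and the remaining relations of $A$ are arbitrary.

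When $A/J=k$ the result is quantitative. If $n$ central elements of $J$ are independent modulo $J^2$, then the total dimension of the Hochschild homology in degrees at most $N$ grows at least like $N^n$, and this exponent is optimal.
\end{abstract}

\title{Han's conjecture for algebras with a central generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In 1989, Happel \cite{Hap89} asked whether a finite dimensional algebra with bounded Hochschild cohomology must have finite global dimension. Buchweitz, Green, Madsen and Solberg \cite{BGMS05} found a local algebra of dimension four for which the answer is no, and Han \cite{Han06} then conjectured that the statement is correct for Hochschild homology. For a local algebra $A\neq k$ with residue field $k$, the conjecture says that $\HH_i(A)\neq0$ for infinitely many $i$.

For commutative algebras this follows from the smoothness criteria of Avramov and Vigu\'e-Poirrier \cite{AV92} and of the Buenos Aires group \cite{BACH94}. The standard noncommutative cases depend on a grading or on the shape of the relations. They include monomial algebras \cite{Han06}, quantum complete intersections and related algebras \cite{BE08,SV10}, algebras with a $2$-truncated cycle \cite{BHM12}, and graded local algebras in characteristic zero \cite{BM09}. In this paper we show that the commutative theorem needs very little commutativity: it is enough that one generator be central.

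To be precise, let $J$ be the radical of $A$. By a \emph{central generator} we mean a central element of $J$ that does not lie in $J^2$. The local algebras with residue field $k$ that have $n$ central generators independent modulo $J^2$ are the algebras
\[
k[z_1,\dots,z_n]\langle y_1,\dots,y_s\rangle/I,
\]
where $I$ is any ideal with $(z,y)^L\subseteq I\subseteq (z,y)^2$ for some $L$. The ideal $I$ need not be homogeneous. It may contain relations such as $z_1^2=y_1y_2-y_2y_1$, so the subalgebra generated by the $z_i$ need not be a retract.

\begin{introthm}\label{intro1}
(See Theorem \ref{thm:local} for explicit constants.)
Let $k$ be any field and $A$ a finite dimensional $k$-algebra with $A/J=k$. Suppose that $n\geq1$ central elements of $J$ are linearly independent modulo $J^2$. Then there is a constant $c>0$ such that
\[
\sum_{i\leq N}\dim_k\HH_{2i}(A)\geq cN^n
\quad\text{and}\quad
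\sum_{i\leq N}\dim_k\HH_{2i+1}(A)\geq cN^n
\]
for all large $N$. In particular, Han's conjecture holds for $A$.
\end{introthm}

In characteristic zero we also bound the lengths of the gaps in $\HH_*(A)$ in terms of the Loewy length of $A$; see Theorem \ref{thm:gaps}. For commutative algebras, such gaps were studied by Avramov and Iyengar \cite{AI05}.

Our second result applies to algebras with any number of simple modules.

\begin{introthm}\label{intro2}
(See Theorem \ref{thm:curvilinear} and Corollary \ref{cor:loop}.)
Let $A$ be a finite dimensional algebra over a field $k$ of characteristic zero, and assume that $\HH_i(A)=0$ for $i\gg0$. Then every $k$-algebra homomorphism $A\to k[x]/(x^N)$ maps the center of $A$ into $k$, and $A$ has no central generator.
\end{introthm}

Over an algebraically closed field, a central generator gives a loop in the quiver of $A$. The no loops theorem of Lenzing \cite{Len69} and Igusa \cite{Igu90} excludes all loops when the global dimension is finite. Theorem \ref{intro2} excludes the central ones when we know only that the Hochschild homology is bounded.

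These results do not settle Han's conjecture for all local algebras. Our method gives no information about an algebra such as a local algebra whose center is spanned by $1$ and a sum of commutators. We also do not know whether Theorem \ref{intro2} holds in positive characteristic.

The proofs use the cyclic symmetry of the tensor powers of $A$ over the polynomial ring $S=k[z_1,\dots,z_n]$, which is encoded in the circle action on the relative Hochschild homology $\HH(A/S)$. The unit of $A$ maps $S$ to the Tate construction for this action. The Postnikov filtration of $\HH(A/S)$ then induces a filtration on $S$ that differentiation lowers by at most one step. This forces $\HH(A/S)$ to be large. When $A$ is local and the $z_i$ are generators, the operators that compare $\HH(A/S)$ with $\HH(A)$ are nilpotent, so $\HH(A)$ is large too. In characteristic $p$ we run the first step with topological Hochschild homology, so that differentiation takes place over the Witt vectors.

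Several ingredients are familiar. The operators just mentioned are a form of the Gauss--Manin connection in cyclic homology \cite{Get93}, and their effect on the filtration is Griffiths transversality. Topological Hochschild homology relative to a polynomial variable is used in \cite{BMS19}, and it is compared with the absolute theory in \cite{KN22}. Cyclic homology also enters the proof of the graded case of Han's conjecture in \cite{BM09}, there through Euler characteristics.

\section{Relative Hochschild homology}\label{sec:relative}

Tensor products of complexes and of module spectra are derived. We write $\pi_i$ for the homology of a complex, $\tau_{\geq i}$ for Postnikov covers, and $\T$ for the circle group. The Hochschild complex carries an action of $\T$, and $X^{t\T}$ denotes the Tate construction of an object with such an action; see \cite{Lod98,NS18}. If $M$ is an abelian group placed in degree zero, then
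\[
\pi_*M^{t\T}=M[t,t^{-1}],\qquad |t|=-2.
\]

We start with one variable. The Hochschild homology of $\Z[z]$ over $\Z$ is $\Z[z]$ in degree zero and $\Z[z]\,dz$ in degree one, and it vanishes in other degrees. Its Postnikov tower is therefore a cofiber sequence
\begin{equation}\label{eq:basic}
\Sigma\Z[z]\xra{\ i\ }\HH(\Z[z])\xra{\ q\ }\Z[z]\xra{\ \chi\ }\Sigma^2\Z[z]
\end{equation}
of $\HH(\Z[z])$-modules with $\T$-action. Here we use that such a module concentrated in a single degree is just a $\Z[z]$-module with trivial action, because $B\T$ is simply connected.

\begin{lem}\label{lem:basic}
The composite $i\circ\Sigma q$ is multiplication by $dz$. For a suitable choice of the sign of $t$, the map induced by $\chi$ on Tate constructions sends $f\in\Z[z]=\pi_0\Z[z]^{t\T}$ to $t\cdot df/dz$.
\end{lem}

\begin{proof}
After forgetting the action, $i\circ\Sigma q$ is a map out of a free module of rank one that sends the generator to $dz$. The map induced by $\chi$ is, up to sign, the differential $d_2$ in the Tate spectral sequence of $\HH(\Z[z])$. This differential is $t$ times Connes' operator, which sends $f$ to $df$.
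\end{proof}

Now let $k$ be a field, let $A$ be a $k$-algebra, and let $z_1,\dots,z_n$ be central elements of $A$. Set
\[
P_m=\Z[z_1,\dots,z_m],\qquad P=P_n,\qquad S=k[z_1,\dots,z_n],
\]
where the $z_i$ are regarded as variables. Thus $A$ is an $S$-algebra. Let $M$ be an $A$-bimodule on which the two actions of $S$ agree. The Hochschild complex $\HH(A;M)$, formed over $k$, is a module over $\HH(P)$ by the shuffle product. For $0\leq m\leq n$ we define
\[
D_m(M)=\HH(A;M)\otimes_{\H\!H(P_m)}P_m .
\]
Then $D_0(A)=\HH(A)$, while $D_n(A)=\HH(A)\otimes_{\HH(P)}P$ is the derived Hochschild homology $\HH(A/S)$ of $A$ over $S$. The functors $D_m$ take short exact sequences to cofiber sequences, and their values have no homology in negative degrees.

We have $D_m(M)=D_{m-1}(M)\otimes_{\HH(\Z[z_m])}\Z[z_m]$. So \eqref{eq:basic} gives an exact sequence
\begin{equation}\label{eq:les}
\pi_dD_{m-1}(M)\xra{q}\pi_dD_m(M)\xra{\chi_m}\pi_{d-2}D_m(M)\xra{i}\pi_{d-1}D_{m-1}(M),
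\end{equation}
which is part of a long exact sequence and is natural in $M$. By induction on $m$ and $d$, if the groups $\HH_d(A;M)$ are finite dimensional, then so are all the groups $\pi_dD_m(M)$.

The rest of this section concerns local algebras.

\begin{lem}\label{lem:residue}
Assume that $A$ is finite dimensional, that $A/J=k$, and that $z_1,\dots,z_n\in J$ are linearly independent modulo $J^2$. Then $\chi_m$ is zero on $\pi_*D_m(k)$ for $1\leq m\leq n$.
\end{lem}

\begin{proof}
The complex $D_0(k)$ is the normalized bar complex, with terms $J^{\otimes d}$ and homology $\Tor^A_*(k,k)$. Multiplication by $dz_m$ is the operator
\[
\xi_m[c_1|\cdots|c_d]=\sum_{e=0}^d(-1)^e[c_1|\cdots|c_e|z_m|c_{e+1}|\cdots|c_d].
\]
Choose linear forms $\lambda_1,\dots,\lambda_n$ on $J$ that vanish on $J^2$ and satisfy $\lambda_l(z_m)=\delta_{lm}$. Put
\[
\iota_l[c_1|\cdots|c_d]=\lambda_l(c_1)[c_2|\cdots|c_d].
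\]
Since $\lambda_l(J^2)=0$, the operator $\iota_l$ anticommutes with the bar differential. Separating the term $e=0$ in the formula for $\xi_m$ gives
\begin{equation}\label{eq:clifford}
\iota_l\xi_m+\xi_m\iota_l=\delta_{lm}.
\end{equation}

Write $H_m=\pi_*D_m(k)$. We prove by induction on $m$ that $\chi_m=0$ and that the natural map identifies $H_m$ with $H_0/(\xi_1H_0+\dots+\xi_mH_0)$. Assume that the second assertion holds for $m-1$; it is trivial when $m-1=0$. By \eqref{eq:clifford} the operator $\iota_m$ descends to $H_{m-1}$, and hence the kernel of $\xi_m$ on $H_{m-1}$ is contained in its image. Also $\xi_m=iq$ on $H_{m-1}$, by Lemma \ref{lem:basic}.

We show that $q\colon H_{m-1}\to H_m$ is surjective in degree $d$, by induction on $d$. There is nothing to prove for $d<0$. Let $y\in H_m$ have degree $d-2$ and satisfy $i(y)=0$. By induction $y=q(x)$ for some $x$. Then $\xi_mx=0$, so $x=\xi_mx'$ for some $x'$, and $y=qiq(x')=0$ because $qi=0$. Thus $i$ is injective in degree $d-2$. By \eqref{eq:les}, $\chi_m$ vanishes in degree $d$ and $q$ is surjective in degree $d$.

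Finally, the kernel of $q$ is the image of $i$. Since $q$ is surjective, this image is $\xi_mH_{m-1}$.
\end{proof}

\begin{prop}\label{prop:compare}
In the situation of Lemma \ref{lem:residue}, assume that $J^L=0$. Then for $1\leq m\leq n$ and all $d$ we have
\begin{align}
\dim_k\pi_dD_m(A)&\leq\sum_{e=0}^{L-1}\dim_k\pi_{d-2e}D_{m-1}(A),\label{eq:even}\\
\dim_k\pi_dD_m(A)&\leq\sum_{e=0}^{L-1}\dim_k\pi_{d+2e+1}D_{m-1}(A).\label{eq:odd}
\end{align}
\end{prop}

\begin{proof}
Let $H=\pi_*D_m(A)$, and let $H^e\subseteq H$ be the image of $\pi_*D_m(J^e)$. The bimodule $J^e/J^{e+1}$ is a direct sum of copies of $k$. By Lemma \ref{lem:residue} and naturality, $\chi_m(H^e)\subseteq H^{e+1}$. Therefore $\chi_m^L=0$ on $H$.

Filter the degree $d$ part of $H$ by the kernels of the powers of $\chi_m$. For $0\leq e<L$, the $e$-th graded piece embeds in the kernel of $\chi_m$ in degree $d-2e$. By \eqref{eq:les} this kernel is a quotient of $\pi_{d-2e}D_{m-1}(A)$, which proves \eqref{eq:even}.

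Next filter by the images of the powers of $\chi_m$. The $e$-th graded piece is a quotient of the cokernel of $\chi_m$ in degree $d+2e$. This cokernel embeds in $\pi_{d+2e+1}D_{m-1}(A)$, which proves \eqref{eq:odd}.
\end{proof}

\section{The Tate filtration}\label{sec:tate}

In this section $k$ is a perfect field and $A$ is an $S$-algebra. We assume that there is a $k$-algebra homomorphism $A\to k$ sending every $z_i$ to zero. Nothing is assumed about the $z_i$ modulo $J^2$.

For a $k$-algebra $B$ we put
\[
T(B)=\begin{cases}\HH(B),&\text{if $k$ has characteristic zero,}\\
\THH(B),&\text{if $k$ has characteristic $p>0$,}\end{cases}
\]
and we set $R=T(k)$ and $\cO=\pi_0R^{t\T}$. In characteristic zero, $R$ and $\cO$ are both $k$. In characteristic $p$ we use the following results; see \cite{HM97}, \cite[\S IV.4]{NS18} and \cite[\S\S3 and 6]{BMS19}.
\begin{enumerate}
\item There is a $\T$-equivariant map of $E_\infty$-rings $\Z\to R$, for the trivial action on $\Z$.
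\item We have $\pi_*R=k[\sigma]$ with $|\sigma|=2$, and $T(B)\otimes_Rk\simeq\HH(B)$.
\item The ring $\cO$ is the ring $W(k)$ of Witt vectors, and the image of $\pi_0(\tau_{\geq2j}R)^{t\T}$ in $\cO$ is $p^jW(k)$.
\end{enumerate}

Since $S$ is a monoid algebra over $k$, in either characteristic we have $T(S)\simeq R\otimes_\Z\HH(P)$, compatibly with the augmentations $z_i\mapsto0$. For an $S$-algebra $B$ we may therefore define
\[
T(B/S)=T(B)\otimes_{\HH(P)}P .
\]
This is a connective $R$-module with $\T$-action. We have
\[
T(S/S)\simeq R\otimes_\Z P\quad\text{and}\quad T(B/S)\otimes_Rk\simeq\HH(B/S).
\]
Applying the map $\chi$ of \eqref{eq:basic} to the $i$-th variable gives equivariant $R$-linear maps
\[
\chi_i\colon T(B/S)\to\Sigma^2T(B/S),
\]
natural in $B$.

For a connective $R$-module $X$ with $\T$-action, let $\Fil^j\subseteq\pi_0X^{t\T}$ be the image of $\pi_0(\tau_{\geq2j}X)^{t\T}$. The unit $S\to A$ induces an $\cO$-linear map
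\[
\eta\colon\cO[z_1,\dots,z_n]\longrightarrow\pi_0(R\otimes_\Z P)^{t\T}\longrightarrow\pi_0T(A/S)^{t\T}.
\]
We define $F^j=\eta^{-1}(\Fil^j)$. Note that $F^0$ is the whole polynomial ring.

\begin{lem}\label{lem:filtration}
The filtration $F^\bullet$ has the following properties.
\begin{enumerate}
\item $\len_\cO(F^j/F^{j+1})\leq\dim_k\pi_{2j}T(A/S)$.
\item If $f\in F^{j+1}$, then $\partial f/\partial z_i\in F^j$ for all $i$.
\item If $f\in F^j$ and $j\geq1$, then $f(0)=0$ in characteristic zero, and $f(0)\in p^jW(k)$ in characteristic $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=T(A/S)$. The cofiber of $\tau_{\geq2j+2}X\to\tau_{\geq2j}X$ has homotopy only in degrees $2j$ and $2j+1$. The group in odd degree contributes nothing to $\pi_0$ of the Tate construction. Hence $\Fil^j/\Fil^{j+1}$ is a subquotient of $\pi_{2j}X$, on which $\cO$ acts through $k$. This proves (1).

By Lemma \ref{lem:basic} and naturality for the map $S\to A$, we have
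\[
\chi_i(\eta(f))=t\cdot\eta(\partial f/\partial z_i).
\]
The map $\chi_i$ restricts to a map $\tau_{\geq2j+2}X\to\Sigma^2\tau_{\geq2j}X$, and $t$ acts invertibly on the homotopy of all these Tate constructions. So $t^{-1}\chi_i$ maps $\Fil^{j+1}$ into $\Fil^j$. This proves (2).

The homomorphism $A\to k$ and the augmentation $P\to\Z$ induce equivariant $R$-linear maps
\[
X\longrightarrow T(k/S)\simeq R\otimes_\Z\bigl(\Z\otimes_{\HH(P)}P\bigr)\longrightarrow R .
\]
The induced map on Tate constructions preserves $\Fil^j$ and sends $\eta(f)$ to $f(0)$. For $j\geq1$, the subgroup $\Fil^j$ of $\cO$ is zero in characteristic zero and is $p^jW(k)$ in characteristic $p$. This proves (3).
\end{proof}

\begin{prop}\label{prop:growth}
For all $N\geq0$ we have
\[
\sum_{i\leq N}\dim_k\HH_{2i}(A/S)\geq\frac12\binom{n+\lfloor N/4\rfloor}{n}.
\]
In characteristic zero, the right side may be replaced by $\binom{n+N}{n}$.
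\end{prop}

\begin{proof}
Put $j=N+1$, and let $f=\sum_\alpha f_\alpha z^\alpha$ be an element of $F^j$. For $|\alpha|<j$, Lemma \ref{lem:filtration}(2) gives $\partial^\alpha f\in F^{j-|\alpha|}$. The constant term of $\partial^\alpha f$ is $\alpha!\,f_\alpha$.

In characteristic zero, part (3) of the lemma shows that $f_\alpha=0$ for $|\alpha|<j$. Thus
\begin{equation}\label{eq:order}
F^j\subseteq(z_1,\dots,z_n)^j .
\end{equation}
So $F^j$ has codimension at least $\binom{n+N}{n}$, and the assertion follows from part (1).

In characteristic $p$, part (3) shows that $p^{j-|\alpha|}$ divides $\alpha!\,f_\alpha$. The $p$-adic valuation of $\alpha!$ is at most $|\alpha|$. Hence $F^0/F^j$ surjects onto
\[
\bigoplus_{|\alpha|\leq j/4}W(k)/p^{\,j-2|\alpha|},
\]
and every summand has length at least $j/2$. By part (1),
\[
\frac j2\binom{n+\lfloor j/4\rfloor}{n}\leq\sum_{i<j}\dim_k\pi_{2i}T(A/S).
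\]
The cofiber of multiplication by $\sigma$ on $T(A/S)$ is $\HH(A/S)$. Therefore
\[
\dim_k\pi_{2i}T(A/S)\leq\sum_{e\leq i}\dim_k\HH_{2e}(A/S).
\]
Summing over $i<j$ and dividing by $j$ completes the proof.
\end{proof}

With one variable and in characteristic zero, the filtration moves at every step.

\begin{prop}\label{prop:every}
Assume that $k$ has characteristic zero, that $n=1$, and that $A$ is finite dimensional. Then $\HH_{2j}(A/S)\neq0$ for every $j\geq0$.
\end{prop}

\begin{proof}
The groups $\HH_i(A/S)$ are finite dimensional. So each $F^j$ has finite codimension in $k[z]$, and in particular it is nonzero. If $\HH_{2j}(A/S)=0$, then $F^j=F^{j+1}$ by Lemma \ref{lem:filtration}(1). By part (2) this subspace is closed under differentiation, so it contains a nonzero constant. That contradicts part (3).
\end{proof}

\section{Local algebras}\label{sec:local}

We now combine the two preceding sections.

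\begin{thm}\label{thm:local}
Let $k$ be a field and $A$ a finite dimensional $k$-algebra with $A/J=k$ and $J^L=0$. Suppose that $z_1,\dots,z_n\in J$ are central and linearly independent modulo $J^2$, where $n\geq1$. Then for every $N\geq0$, each of the two sums
\[
\sum_{i\leq N}\dim_k\HH_{2i}(A)\qquad\text{and}\qquad\sum_{i\leq N+L-1}\dim_k\HH_{2i+1}(A)
\]
is at least
\[
\frac{1}{2L^n}\binom{n+\lfloor N/4\rfloor}{n}.
\]
In characteristic zero, each is at least $L^{-n}\binom{n+N}{n}$.
\end{thm}

\begin{proof}
Extending scalars preserves the hypotheses and the dimensions of the Hochschild homology groups, so we may assume that $k$ is perfect. Put
\[
h_m=\sum_{i\leq N}\dim_k\pi_{2i}D_m(A).
\]
Proposition \ref{prop:growth}, applied with the homomorphism $A\to A/J$, bounds $h_n$ from below. Summing \eqref{eq:even} over the even degrees up to $2N$ gives $h_m\leq Lh_{m-1}$. Hence $h_n\leq L^nh_0$, which is the assertion for the first sum.

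Likewise $h_n\leq L^{n-1}h_1$, and summing \eqref{eq:odd} with $m=1$ gives
\[
h_1\leq L\sum_{i\leq N+L-1}\dim_k\HH_{2i+1}(A).
\]
This is the assertion for the second sum.
\end{proof}

Theorem \ref{intro1} follows at once.

\begin{ex}
The exponent $n$ cannot be increased. The algebra $k[z]/(z^2)$ has a free bimodule resolution with every term of rank one, so its Hochschild homology has dimension at most two in each degree. By the K\"unneth formula, the algebra
\[
A=k[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)
\]
satisfies $\sum_{i\leq N}\dim_k\HH_i(A)\leq2^n\binom{n+N}{n}$.
\end{ex}

Recall that the complexity of a module is the least $c$ such that its $i$-th Betti number is $O(i^{c-1})$. For a commutative Artinian local ring, the complexity of the residue field is at least the embedding dimension. The following is a noncommutative form of this inequality.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:local}, the $A$-module $k$ has complexity at least $n$.
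\end{cor}

\begin{proof}
The bimodule $A$ has a composition series with $\dim_kA$ factors, all isomorphic to $k$. Hence
\[
\dim_k\HH_i(A)\leq\dim_kA\cdot\dim_k\Tor_i^A(k,k)
\]
for every $i$. Now apply Theorem \ref{thm:local}.
\end{proof}

\begin{thm}\label{thm:gaps}
Let $k$ be a field of characteristic zero and $A$ a finite dimensional $k$-algebra with $A/J=k$ and $J^L=0$. Suppose that $A$ has a central generator. Then for every $d\geq0$, at least one of the groups
\[
\HH_d(A),\ \HH_{d+2}(A),\ \dots,\ \HH_{d+2L-2}(A)
\]
is nonzero.
\end{thm}

\begin{proof}
Take $n=1$, with $z_1$ the central generator. By Proposition \ref{prop:every}, $\pi_eD_1(A)\neq0$ for every even $e\geq0$. If $d$ is even, apply \eqref{eq:even} in degree $d+2L-2$. If $d$ is odd, apply \eqref{eq:odd} in degree $d-1$.
\end{proof}

\section{Central loops in characteristic zero}\label{sec:loops}

If $A$ is not local, the operator $\chi$ need not be nilpotent. In place of Proposition \ref{prop:compare}, we compare the rates at which two Tate filtrations descend.

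Throughout this section $k$ has characteristic zero and $S=k[z]$. We write $\HP_0(B/S)=\pi_0\HH(B/S)^{t\T}$, and we write $\ord$ for the order of vanishing of a power series.

\begin{lem}\label{lem:point}
Regard $k$ as the $S$-algebra $S/(z)$. There is an $S$-linear identification $\HP_0(k/S)=k[[z]]$ under which the unit is $1$, the subspace $\Fil^j$ is the ideal $(z^j)$, and $t^{-1}\chi$ is $d/dz$.

Similarly, let $S'=k[x]$ and $B=S'/(x^N)$ with $N\geq1$. Then $\HP_0(B/S')=k[[x]]$ as an $S'$-module, with unit $1$ and $\Fil^j=(x^{Nj})$.
\end{lem}

\begin{proof}
Since $\HH(k)=k$, the sequence \eqref{eq:les} shows that $\HH_i(k/S)$ is $k$ for even $i\geq0$ and is zero otherwise. The Tate spectral sequence therefore degenerates. The Tate construction commutes with the limit of the Postnikov tower, so $\HP_0(k/S)$ is complete for the filtration $\Fil^\bullet$, and $\Fil^j$ has codimension $j$.

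By \eqref{eq:order} the subspace $F^j$ is contained in $(z^j)$, and its codimension is at most $j$. So $F^j=(z^j)$, and $\eta$ induces isomorphisms $S/(z^j)\cong\HP_0(k/S)/\Fil^j$. Passing to the limit gives the identification. The operator $t^{-1}\chi$ is $d/dz$ on polynomials and it is continuous, so it is $d/dz$ everywhere.

For the second assertion, $S'$ is finite free over $k[y]$, where $y=x^N$, and $B=k\otimes_{k[y]}S'$. Hence $\HH(B/S')\simeq\HH(k/k[y])\otimes_{k[y]}S'$, and we may apply the first assertion to $k[y]$.
\end{proof}

\begin{thm}\label{thm:curvilinear}
Let $A$ be an algebra over a field $k$ of characteristic zero, and assume that $\bigoplus_i\HH_i(A)$ is finite dimensional. Then every $k$-algebra homomorphism $\rho\colon A\to k[x]/(x^N)$ maps the center of $A$ into $k$.
\end{thm}

\begin{proof}
Suppose that $z$ is central and that $\rho(z)\notin k$. After subtracting a scalar from $z$, we may assume that $\rho(z)$ is represented by a polynomial $g\in k[x]$ of order $m$, with $1\leq m<N$. Set $S'=k[x]$ and $B=S'/(x^N)$, and map $S$ to $S'$ by $z\mapsto g$. The homomorphisms $A\to B\to k$ give a commutative square of filtered $S$-modules
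\[
\begin{array}{ccc}
\HP_0(A/S)&\longrightarrow&\HP_0(k/S)=k[[z]]\\
\big\downarrow&&\big\downarrow\\
\HP_0(B/S')&\longrightarrow&\HP_0(k/S')=k[[x]].
\end{array}
\]
The right vertical map is unital, $S$-linear and continuous, so it is the substitution $z\mapsto g$. The bottom map is $S'$-linear. Let $G^j\subseteq k[[z]]$ be the image of $\Fil^j\HP_0(A/S)$. By Lemma \ref{lem:point}, the substitution sends $G^j$ into $(x^{Nj})$. Thus
\begin{equation}\label{eq:fast}
\ord f\geq\frac Nm\,j\qquad\text{for all }f\in G^j.
\end{equation}

Choose $M\geq0$ such that $\HH_i(A)=0$ for $i>2M$. By \eqref{eq:les}, the map
\[
\chi\colon\HH_i(A/S)\to\HH_{i-2}(A/S)
\]
is an isomorphism for $i\geq2M+2$. So for $j\geq M$ it induces an equivariant equivalence
\[
\tau_{\geq2j+2}\HH(A/S)\simeq\Sigma^2\tau_{\geq2j}\HH(A/S).
\]
It follows that $t^{-1}\chi$ maps $\Fil^{j+1}\HP_0(A/S)$ onto $\Fil^j\HP_0(A/S)$. By naturality and Lemma \ref{lem:point}, the operator $d/dz$ maps $G^{j+1}$ onto $G^j$ for all $j\geq M$.

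The groups $\HH_i(A/S)$ are finite dimensional, so $F^M$ has finite codimension in $k[z]$ by Lemma \ref{lem:filtration}(1). Since $F^M\subseteq G^M$, there is a nonzero element $f_M\in G^M$. For $j\geq M$, choose successively $f_{j+1}\in G^{j+1}$ with $df_{j+1}/dz=f_j$. Then $\ord f_{j+1}\leq\ord f_j+1$, and hence
\[
\ord f_j\leq\ord f_M+j-M .
\]
Since $N>m$, this contradicts \eqref{eq:fast} for large $j$.
\end{proof}

\begin{cor}\label{cor:loop}
Let $A$ be a finite dimensional algebra over a field of characteristic zero. If $A$ has a central generator, then $\HH_i(A)\neq0$ for infinitely many $i$.
\end{cor}

\begin{proof}
In characteristic zero the radical commutes with extension of scalars, so we may assume that $k$ is algebraically closed. Let $z$ be a central generator, and choose an idempotent $e_0$ such that $Ae_0A=A$ and $e_0Ae_0$ is basic. The square of the radical of $e_0Ae_0$ is $e_0J^2e_0$. If $e_0z$ lay in $J^2$, then so would $z\in Ae_0Az=Ae_0zA$. Thus $e_0z$ is a central generator of $e_0Ae_0$. By the Morita invariance of Hochschild homology, we may assume that $A$ is basic.

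Write $1$ as a sum of primitive orthogonal idempotents. For at least one of them, say $e$, we have $ez\notin J^2$. Since $A$ is basic, $eA(1-e)Ae\subseteq eJ^2e$. Therefore
\[
A/\bigl(A(1-e)A+J^2\bigr)=k\oplus eJe/eJ^2e,
\]
where the second summand is an ideal of square zero containing the nonzero image of $z$. A linear form on this ideal that takes the value $1$ on $z$ gives a homomorphism $A\to k[x]/(x^2)$ with $z\mapsto x$. The groups $\HH_i(A)$ are finite dimensional, so by Theorem \ref{thm:curvilinear} infinitely many of them are nonzero.
\end{proof}

This completes the proof of Theorem \ref{intro2}.

\begin{rem}
Corollary \ref{cor:loop} fails if one asks only for a nonzero central element of $J$. For $B=k[z]/(z^2)$, the endomorphism algebra of the $B$-module $B\oplus k$ has global dimension two, and so it has bounded Hochschild homology. Multiplication by $z$ is a nonzero central element of this algebra. It factors through $k$ and hence lies in the square of the radical.
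\end{rem}

\end{document}
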